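\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\plim}{\stackrel{\prob}{\longrightarrow}}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}[section]
\setenumerate{label={\upshape(\roman*)}}

\begin{document}
\title{Order of magnitude and limit law of every induced subgraph count in power-law uniform random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
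\maketitle

\begin{abstract}
We count the induced copies of an arbitrary fixed graph in a uniform random graph whose degrees follow a power law with exponent $\tau\in(2,3)$. The count has order $n^{\kappa_1}(\log n)^{\kappa_2}(\log\log n)^{\kappa_3}\cdots$, where the finitely many exponents are the values of a sequence of linear programs. If the degree sequences converge in a natural sense, the normalized count has a positive limit in distribution, and we determine when this limit is deterministic. Earlier work required an optimization problem to have a unique solution, and we show that even then its formula can be too large by a power of $n$. Stable limits, fractional powers of $\log n$ and powers of $\log\log n$ all occur.
\end{abstract}

\section{Introduction}
To decide whether a small subgraph is unusually frequent in a network, one compares the network with a graph drawn uniformly from all simple graphs with the same degrees. For power-law degrees with exponent $\tau\in(2,3)$ this null model is hard to study. Its edges are dependent, and results cannot be imported from the configuration model, which is simple with vanishing probability~\cite{janson}.

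Gao, van der Hofstad, Southwell and Stegehuis~\cite{ghss} counted triangles in this model by switchings. Van der Hofstad, van Leeuwaarden and Stegehuis~\cite{hls} counted general subgraphs in the erased configuration model by optimizing over the degrees of the vertices that carry a copy. Stegehuis~\cite{steg} brought this method to induced subgraphs of uniform random graphs, using the edge probabilities of Gao and Ohapkin~\cite{go}. Her main theorem~\cite[Theorem~2.1]{steg} states that if the optimizer is unique, then the count is of the order of an explicit power of $n$, and almost all copies lie on the optimal degrees. A limit is obtained when all optimal degrees are of order $\sqrt n$~\cite[Theorem~2.2]{steg}.

Uniqueness already fails for two connected graphs on four vertices, the path and the diamond. Logarithmic factors for these are listed in~\cite[Figure~1]{hls}, outside the scope of the theorems there. Such factors have also been derived for expected counts in other models~\cite{shl,gs}. The recent work~\cite{msz} on inhomogeneous random graphs again treats subgraphs with a unique optimizer. We know of no result that covers all subgraphs of the uniform random graph.

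In this paper we find the exact order of the number of induced copies of \emph{every} graph $H$, for \emph{every} $\tau\in(2,3)$, and we prove a limit law. Doing so also corrects~\cite[Theorem~2.1]{steg}. The optimization there maximizes an expectation, and it may place a non-edge of $H$ between two vertices of the largest order of degree. With high probability no such non-edge exists. As for containment thresholds in the Erd\H{o}s--R\'enyi graph~\cite{boll}, every part of $H$ has to be available, which gives one constraint for each set of vertices. The constrained problem determines the power of $n$. If it has many solutions, then there are logarithmically many places to look for each part of $H$, and the constraints relax slightly. This leads to a second problem for the power of $\log n$, possibly a third for the power of $\log\log n$, and so on.

The rest of this section fixes the model. Section~\ref{sec:main} states the results, including their consequence for telling uniform and inhomogeneous random graphs apart. Sections~\ref{sec:order}--\ref{sec:test} contain the proofs.

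\paragraph{Notation.}
Let $[k]=\{1,\dots,k\}$, $x_+=\max(x,0)$ and
\[
\gamma=\tau-1\in(1,2),\qquad \ell_0=n,\qquad \ell_{p+1}=\log\ell_p .
\]
We write $X_n=\Theta_\prob(a_n)$ if $\liminf_n\prob(a_n/M\le X_n\le Ma_n)\to1$ as $M\to\infty$. The letters $c,C$ denote positive constants that do not depend on $n$ and may change between occurrences. The projection onto the coordinates in $U$ is $\pi_U$, and $\dist$ is Euclidean distance. Throughout, $n$ is large.

\paragraph{Uniform random graphs.}
For each $n$ let $\boldsymbol d=(d_1,\dots,d_n)$ be a graphical sequence of positive integers, with sum $L_n$ and $i$th largest entry $d_{(i)}$. Let $G$ be uniform among the simple graphs on $[n]$ with these degrees. We always assume the following.

\begin{assumption}[Power-law bounds]\label{ass:bounds}
There are $K_1,K_2,K_3>0$ such that $|\{v:d_v\ge x\}|$ is at most $K_2nx^{-\gamma}$ for all $x\ge1$, and at least $K_1nx^{-\gamma}$ for $1\le x\le K_3n^{1/\gamma}$.
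\end{assumption}

This is~\cite[Assumption~1.1(i)]{steg}, with the lower bound stated on the range in which it is used there. It gives $L_n=\Theta(n)$. The limit law needs more.

\begin{assumption}[Convergent degrees]\label{ass:conv}\leavevmode
\begin{enumerate}
\item For each $j$, the fraction of vertices of degree $j$ converges to some $f_j$.
\item There is $C_0>0$ such that $|\{v:d_v\ge x_n\}|\sim C_0nx_n^{-\gamma}$ whenever $x_n\to\infty$ and $x_n=o(n^{1/\gamma})$.
\item For each $i$, the ratio $d_{(i)}/n^{1/\gamma}$ converges to some $\theta_i$.
\end{enumerate}
\end{assumption}

Together the assumptions give $\theta_i\in(0,\infty)$ and $L_n/n\to\mu=\sum_jjf_j$. Both hold for $d_i=\lceil(C_0n/i)^{1/\gamma}\rceil$, after one degree is adjusted for parity. A condition like (iii) is unavoidable, since the largest degrees determine the number of stars.

\section{Main results}\label{sec:main}
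Let $H$ be any graph on $V=[k]$. A \emph{copy} of $H$ is a tuple $\bv=(v_i)_{i\in V}$ of distinct vertices such that $v_iv_j\in G$ exactly when $ij\in H$. Let $N(H)$ be the number of copies; dividing by the number of automorphisms gives the unlabeled count. We put $\log d_{\bv}=(\log d_{v_i})_{i}$. For $D\subseteq\R^V$, let $N(H,D)$ count the copies with $\log d_{\bv}\in D$.

\subsection{Optimizing the degrees on several scales}
Let $h_{ij}=1$ for edges and $h_{ij}=-1$ for non-edges of $H$. For $U\subseteq V$ and $\alpha\in\R^V$ define
\begin{equation}\label{eq:Phi}
\Phi_U(\alpha)=\sum_{i\in U}(1-\gamma\alpha_i)+\sum_{\{i,j\}\subseteq U}\min\{0,h_{ij}(\alpha_i+\alpha_j-1)\}.
\end{equation}
The expected number of copies of $H[U]$ on vertices of degrees about $n^{\alpha_i}$ is about $n^{\Phi_U(\alpha)}$. Our first problem is
\begin{equation}\label{eq:first}
\kappa_1=\max\{\Phi_V(\alpha):\ \alpha\in[0,\infty)^V,\ \Phi_U(\alpha)\ge0\text{ for all nonempty }U\subseteq V\}.
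\end{equation}
This is a linear program, because $\Phi_U$ is the minimum, over all sets $\Gamma$ of pairs in $U$, of the affine functions
\[
f_{U,\Gamma}(\alpha)=\sum_{i\in U}(1-\gamma\alpha_i)+\sum_{\{i,j\}\in\Gamma}h_{ij}(\alpha_i+\alpha_j-1).
\]
It maximizes $\kappa$ subject to a set $J_0$ of rows of three kinds. To each row $r$ we attach a set $U_r$:
\begin{center}
\begin{tabular}{lll}
objective rows & $f_{V,\Gamma}(\alpha)\ge\kappa$, & $U_r=V$;\\
subset rows of $U\neq\emptyset$ & $f_{U,\Gamma}(\alpha)\ge0$, & $U_r=U$;\\
degree rows & $\alpha_i\ge0$, & $U_r=\emptyset$.
\end{tabular}
\end{center}
Write row $r$ as $\ip{g_r}{\alpha}+b_{r,1}\ge o_r\kappa$, where $o_r=1$ for objective rows and $o_r=0$ otherwise.

Starting from $W_0=\{0\}$, we define for $p=1,2,\dots$ the \emph{$p$th program}
\begin{equation}\label{eq:program}
\kappa_p=\max\{\kappa:\ \text{some $\xi\in\R^V$ has }\ip{g_r}{\xi}+b_{r,p}\ge o_r\kappa\text{ for all }r\in J_{p-1}\}.
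\end{equation}
Let $Q_p$ be the set of optimal $\xi$. Let $J_p$ consist of the rows in $J_{p-1}$ that hold with equality, for $\kappa=\kappa_p$, on all of $Q_p$. The data of the next program are
\begin{gather*}
W_p=\{w:\ip{g_r}{w}=0\text{ for all }r\in J_p\},\\
q_p(U)=\dim\pi_UW_p-\dim\pi_UW_{p-1},\qquad b_{r,p+1}=q_p(U_r)\quad(r\in J_0).
\end{gather*}
So each program keeps the rows that were always tight in the previous one, and relaxes each by the number of new free directions of its vertex set. We stop at the first $m\ge1$ with $W_m=W_{m-1}$. By Lemma~\ref{lem:lp} below, all maxima exist and $m\le k$. Define
\begin{equation}\label{eq:an}
a_n=a_n(H)=\prod_{p=1}^m\ell_{p-1}^{\kappa_p}=n^{\kappa_1}(\log n)^{\kappa_2}(\log\log n)^{\kappa_3}\cdots\ell_{m-1}^{\kappa_m}.
\end{equation}

To describe where the copies lie, call the rows in $J_m$ \emph{final}, and say that the rows in $J_{p-1}\setminus J_p$ have \emph{level} $p$, for $p\in[m]$. The \emph{slack} of row $r$ at $z\in\R^V$ is
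\[
s_r(z)=\ip{g_r}{z}+\sum_{p=1}^m(b_{r,p}-o_r\kappa_p)\ell_p .
\]
Let $D_n(R)$ be the set of $z$ such that $|s_r(z)|\le R$ for all final rows, and $\ell_p/R\le s_r(z)\le R\ell_p$ for all $p$ and all rows of level $p$.

\begin{theorem}[All induced subgraphs]\label{thm:order}
Let $H$ be any graph and $\tau\in(2,3)$. Under Assumption~\ref{ass:bounds},
\begin{enumerate}
\item $N(H)=\Theta_\prob(a_n)$;
\item $N(H,D_n(R_n))/N(H)\plim1$ for every sequence $R_n\to\infty$.
\end{enumerate}
\end{theorem}

Call a nonempty set $U\subseteq V$ \emph{critical} if one of its subset rows is final. These are the parts of $H$ of which $G$ has only boundedly many useful copies. Call $i\in V$ a \emph{hub} if $\{i\}$ is critical.

\begin{theorem}[Limit law]\label{thm:limit}
Let $H$ be any graph and $\tau\in(2,3)$. Under Assumptions~\ref{ass:bounds} and~\ref{ass:conv}, $N(H)/a_n$ converges in distribution to a random variable $Z_H$ with values in $(0,\infty)$. If every critical set consists of hubs, then $Z_H$ is a constant. Otherwise $Z_H$ has unbounded support.
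\end{theorem}

We have no closed form for $Z_H$ in general. In two common situations the first program already determines $a_n$.

\begin{corollary}\label{cor:simple}\leavevmode
\begin{enumerate}
\item If $Q_1=\{\alpha\}$, then $a_n=n^{\kappa_1}$. For every $\varepsilon_n\downarrow0$, the fraction of copies with $d_{v_i}/n^{\alpha_i}\in[\varepsilon_n,1/\varepsilon_n]$ for all $i$ tends to one in probability.
\item If some $\alpha\in Q_1$ has $\Phi_U(\alpha)>0$ for all nonempty $U$, then $a_n=n^{\kappa_1}(\log n)^{\dim Q_1}$ and there is no critical set.
\end{enumerate}
\end{corollary}

The next theorem shows that no formula $n^a(\log n)^b$ covers all connected graphs.

\begin{theorem}[Examples]\label{thm:examples}
The following hold, where statements about $Z_H$ use Assumption~\ref{ass:conv}.
\begin{enumerate}
\item The path on four vertices has $a_n=n^{4-\tau}\log n$, and the diamond ($K_4$ minus an edge) has $a_n=n^{6-2\tau}\log n$. In both cases $Z_H$ is constant.
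\item For $t\ge4$, the graph $K_{2,t}$ has $a_n=n^{t(3-\tau)(2\tau-1)/(2\tau)}$, and $Z_H$ is positive stable with index $2\tau/(t(\tau-1))$.
\item Attach three leaves to each vertex of a path on three vertices. This tree has $a_n=n^{9/\tau+3/(\tau-1)}(\log n)^{3/\tau}$.
\item Take a cycle $1234$, add four vertices joined to both $1$ and $2$, and attach three leaves to each of $3$ and $4$. For $\tau=5/2$ this graph has
\[
a_n=n^{26/5}(\log n)^{6/5}(\log\log n)^{6/5}.
\]
\end{enumerate}
\end{theorem}

\paragraph{Comparison with the earlier formula.}
The exponent in~\cite[Theorem~2.1]{steg} is the maximum of $\Phi_V$ over the cube $[0,1/\gamma]^V$. This is~\eqref{eq:first} with the constraints for $|U|\ge2$ left out. Suppose that the maximizer $\alpha^*$ over the cube is unique. If $\Phi_U(\alpha^*)\ge0$ for all $U$, then Corollary~\ref{cor:simple}(i) confirms the scaling and the localization stated in~\cite{steg}. Otherwise $\kappa_1<\Phi_V(\alpha^*)$, and both fail. This happens for $K_{2,4}$ and every $\tau\in(2,3)$:
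\[
N(K_{2,4})=\Theta_\prob\big(n^{(3-\tau)(4-2/\tau)}\big),\qquad\text{whereas \cite[Figure~1(c)]{steg} gives }n^{(3-\tau)(4-1/(\tau-1))}.
\]
In a typical copy, the two vertices of the small side have degrees of order $n^{3/(2\tau)}$. This is none of the four scales that appear in~\cite{hls,steg}.

\paragraph{Random limits for fixed degrees.}
Stable limits for subgraph counts are known in models where the largest degrees are random; see for instance~\cite{hot}. Here all degrees are deterministic. The randomness in Theorem~\ref{thm:examples}(ii) comes from the few missing edges between vertices of high degree.

\subsection{Telling uniform and rank-1 inhomogeneous random graphs apart}
The linear-time test behind~\cite[Theorem~2.3]{steg} searches for a copy of $K_{2,4}$ with two non-adjacent vertices of degree at least $n^{1/\gamma}/\log n$. There are only $O((\log n)^\gamma)$ vertices of such degree, and by Lemma~\ref{lem:prob} they form a clique with high probability. The test can be repaired by lowering the threshold, after which a single non-edge suffices. It exploits the same difference between connection probabilities as the results on cliques in~\cite{jln}.

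\begin{theorem}\label{thm:test}
Let $G'$ have independent edges with probabilities $\min(d_ud_v/L_n,1)$, or with probabilities $1-\me^{-d_ud_v/L_n}$. Answer ``uniform'' exactly when the input graph has two non-adjacent vertices of degree at least $n^{2/(\tau+1)}$. This takes time linear in the size of the input, and on each of $G$ and $G'$ it errs with probability at most $\exp(-cn^{(3-\tau)/(\tau+1)})$.
\end{theorem}

\paragraph{Organization of the proofs.}
Section~\ref{sec:order} proves Theorem~\ref{thm:order} by a truncated first moment and a weighted second moment. Section~\ref{sec:limit} proves Theorem~\ref{thm:limit} from the joint moments of the counts of $H$ and its critical parts. Section~\ref{sec:examples} solves the examples, and Section~\ref{sec:test} analyzes the test. Four lemmas that do not involve random graphs are proved in the appendices.

\section{Proof of Theorem~\ref{thm:order}}\label{sec:order}

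\subsection{Probabilities of edges and non-edges}
We need non-edge probabilities up to a factor $1+o(1)$, also when they tend to zero. An asymptotic formula for edge probabilities does not give this, so we estimate the odds directly. The switching is of the standard kind used in~\cite{ghss,go}. Write $d_v^F$ for the degree of $v$ in a graph $F$.

\begin{lemma}\label{lem:switch}
Let $S\subseteq[n]$ with $|S|=o(n)$. Uniformly over graphs $F$ on $S$ and non-edges $uv$ of $F$,
\[
\prob(G[S]=F+uv)=(1+o(1))\frac{(d_u-d_u^F)_+(d_v-d_v^F)_+}{L_n}\,\prob(G[S]=F).
\]
\end{lemma}

\begin{proof}
Since $d_{(i)}\le(K_2n/i)^{1/\gamma}$, any $j$ vertices have total degree $O(n^{1/\gamma}j^{1-1/\gamma})$. This is $o(L_n)$ for $j=o(n)$.

In a graph that induces $F$ on $S$, choose neighbors $x\notin S$ of $u$ and $y\notin S$ of $v$, allowing $x=y$. Then choose an oriented edge $(a,b)$ such that $a,b\notin S\cup\{x,y\}$ and $xa,yb$ are non-edges. Replace $ux,vy,ab$ by $uv,xa,yb$. The result is simple, has the same degrees, and induces $F+uv$ on $S$. The inverse operation chooses oriented edges $(x,a)$ and $(y,b)$ outside $S$ such that $a\ne b$, $a\neq y$, $b\ne x$, and $ux,vy,ab$ are non-edges.

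Each time an oriented edge is chosen, the restrictions only require its ends to avoid sets of $O(|S|+d_{(1)})=o(n)$ vertices. So there are $(1-o(1))L_n$ choices. Hence each graph of the first kind has $(1-o(1))(d_u-d_u^F)_+(d_v-d_v^F)_+L_n$ switchings, and each graph of the second kind has $(1-o(1))L_n^2$ inverse switchings. Double counting gives the claim.
\end{proof}

Let $(d)_j=d(d-1)\cdots(d-j+1)$, and put
\[
p_{uv}=\frac{d_ud_v}{L_n+d_ud_v},\qquad \omega(F)=\prod_v\frac{(d_v)_{d_v^F}}{d_v^{\,d_v^F}} .
\]

\begin{lemma}\label{lem:prob}
Uniformly over edge-disjoint graphs $F^+,F^-$ on a set $S\subseteq[n]$ of bounded size,
\[
\prob(F^+\subseteq G,\ F^-\cap G=\emptyset)=(1+o(1))\,\omega(F^+)\prod_{uv\in F^+}p_{uv}\prod_{uv\in F^-}(1-p_{uv}).
\]
\end{lemma}

\begin{proof}
Let $\mathbb Q$ be the law of the graph on $S$ with independent edges of probabilities $p_{uv}$. Adding edges one at a time in Lemma~\ref{lem:switch} gives
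\begin{equation}\label{eq:Q}
\prob(G[S]=F)=(1+o(1))\,\zeta\,\omega(F)\,\mathbb Q(F),
\end{equation}
where $\zeta=\prob(G[S]=\emptyset)/\mathbb Q(\emptyset)$ does not depend on $F$. Condition $\mathbb Q$ on $F^+\subseteq F$ and $F^-\cap F=\emptyset$. Then $\omega(F)\le\omega(F^+)$. If $d_u\le\log n$, then $p_{uv}=o(1)$ for all $v$. So with conditional probability $1-o(1)$ no edge of $F\setminus F^+$ meets such a vertex, and in that case $\omega(F)=(1-o(1))\omega(F^+)$. Summing~\eqref{eq:Q} proves the formula with an extra factor $\zeta$. The case $F^+=F^-=\emptyset$ shows that $\zeta\to1$.
\end{proof}

Fix $\lambda\ge1$ with $K_2\me^{-\gamma\lambda}\le K_1/2$. The \emph{class} of a vertex $v$ is $\log d_v$ rounded down to $\lambda\mathbb Z$, and the class of a tuple is the vector of classes. A \emph{lattice point} is a vector with entries in $\lambda\mathbb Z$. Class $z$ has $O(n\me^{-\gamma z})$ vertices, and it has $\Theta(n\me^{-\gamma z})$ vertices if $1\le\me^z\le K_3n^{1/\gamma}$.

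A \emph{pattern} $\Pi$ is a finite set $K$ in which some pairs have a sign $h_{xy}=\pm1$. A \emph{realization} is an injection $K\to[n]$ that maps positive pairs to edges and negative pairs to non-edges. Let $\|\Pi\|$ be the number of points plus the number of signed pairs, and let
\[
\phi_\Pi(z)=\sum_{x\in K}(\ell_1-\gamma z_x)+\sum_{\{x,y\}\text{ signed}}\min\{0,h_{xy}(z_x+z_y-\ell_1)\}.
\]
For the pattern $H[U]$ this is $\phi_U(z)=\ell_1\Phi_U(z/\ell_1)$. In Lemma~\ref{lem:prob}, a pair $uv$ of sign $h$ contributes $\psi(h\log(d_ud_v/L_n))$, where $\psi(x)=\me^x/(1+\me^x)$ lies between $\frac12\me^{\min(0,x)}$ and $\me^{\min(0,x)}$. Thus, with $C$ independent of $\Pi$ and for $n$ large in terms of $\Pi$,
\begin{equation}\label{eq:mean}
\E[\text{number of realizations of class }z]\le C^{\|\Pi\|}\me^{\phi_\Pi(z)} .
\end{equation}
Moreover $(d)_j/d^j\ge j!/j^j\ge\me^{-j}$ for $d\ge j$. So a \emph{matching lower bound} $c^{\|\Pi\|}\me^{\phi_\Pi(z)}$ holds for the realizations among any $\prod_x(cn\me^{-\gamma z_x})$ or more injections of class $z$ that have $\omega\ne0$.

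\subsection{Geometry of the optimal degrees}

\begin{lemma}[The programs]\label{lem:lp}
For each $p\ge1$ the maximum in~\eqref{eq:program} exists, and:
\begin{enumerate}
\item some $\xi^{(p)}\in Q_p$ satisfies all rows of $J_{p-1}\setminus J_p$ strictly, and $Q_p$ has affine hull $\xi^{(p)}+W_p$;
\item $J_p$ contains an objective row;
\item there is $c_*>0$ such that $\min_{r\in J_p}\ip{g_r}{w}\le-c_*\dist(w,W_p)$ for all $w\in\R^V$.
\end{enumerate}
Furthermore $m\le k$, and $V$ is not critical.
\end{lemma}

Part (iii) is an error bound of the type introduced by Hoffman~\cite{hoffman}. We use one $c_*$ for all $p\le m$. Put $P_U=\prod_{p=1}^m\ell_p^{q_p(U)}$. As $q_m=0$, the definition of the slacks gives
\begin{equation}\label{eq:slack}
\begin{aligned}
P_U\me^{\phi_U(z)}&=\exp\min\{s_r(z):r\text{ a subset row of }U\},\\
P_V\me^{\phi_V(z)}&=a_n\exp\min\{s_r(z):r\text{ an objective row}\},
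\end{aligned}
\end{equation}
while the degree row of $i$ has slack $z_i$. At the point $z^*=\sum_{p=1}^m\ell_p\xi^{(p)}$,
\begin{equation}\label{eq:center}
s_r(z^*)=0\ \text{ for final }r,\qquad s_r(z^*)\sim c_r\ell_p\ \text{ with $c_r>0$ for $r$ of level }p.
\end{equation}
If the subset row $r$ of $\{i\}$ lies in $J_p$, then $\pi_{\{i\}}W_p=\{0\}$. Hence for this row
\begin{equation}\label{eq:single}
\ell_1-\gamma z_i=\begin{cases}s_r(z)&\text{if $r$ is final},\\ s_r(z)+O(\ell_{p+1})&\text{if $r$ has level }p.\end{cases}
\end{equation}

The factor $P_U$ measures how many classes are available to $H[U]$. To make this precise, let $y\in\R^V$, $A,\rho\ge1$ and $p\in[m]$, and define
\[
T_p(y,A,\rho)=\{z:\ \dist(z-y,W_{j-1})\le A\ell_j\text{ for all }j\in[p],\ \ \dist(z-y,W_p)\le\rho\}.
\]

\begin{lemma}[Counting classes]\label{lem:count}
Let $T=T_m(y,A,\rho)$. The following hold with constants independent of $y$.
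\begin{enumerate}
\item $\pi_UT_p(y,A,\rho)$ contains at most $C_A\rho^kP_U$ lattice points.
\item For $U'\subseteq U$, at most $C_{A,\rho}P_U/P_{U'}$ lattice points of $\pi_UT$ have given coordinates in $U'$.
\item Let $r$ have level $p$, with $g_r$ not orthogonal to $W_p$, and let $\eta>0$. At most $C_{A,\rho}(\eta+o(1))P_V$ lattice points of $T$ have $|s_r(z)|\le\eta\ell_p$.
\end{enumerate}
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:geometry}.

\subsection{The upper bound}

\begin{lemma}\label{lem:upper}
The sequence $N(H)/a_n$ is tight, and for each $\eta>0$,
\[
\lim_{R\to\infty}\limsup_{n\to\infty}\prob\big(N(H)-N(H,D_n(R))>\eta a_n\big)=0.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: negative slacks.} Let $B$ be a set of lattice points in $T_p(z^*,A,\rho)$, each of which has a row with slack at most $-x<0$. We claim that, outside an event of probability at most $C_A\rho^k\me^{-x}$, the number of copies with class in $B$ is bounded by a variable of mean at most $C_A\rho^k\me^{-x}a_n$.

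Split $B$ according to that row. For a degree row, one of the classes is empty. For an objective row, \eqref{eq:mean} and~\eqref{eq:slack} bound the expected number of copies per point by $C\me^{-x}a_n/P_V$, and we apply Lemma~\ref{lem:count}(i). For a subset row of $U$, every copy contains a copy of $H[U]$ whose class $z\in\pi_UB$ has $\me^{\phi_U(z)}\le\me^{-x}/P_U$. By Lemma~\ref{lem:count}(i), such a copy of $H[U]$ exists with probability at most $C_A\rho^k\me^{-x}$. This proves the claim.

\emph{Step 2: classes far from $z^*+W_p$.} Write $\delta_p(z)=\dist(z-z^*,W_p)$. All classes of copies lie in $[0,\ell_1]^V$. By~\eqref{eq:center} we can fix $A$ such that $\delta_0\le A\ell_1$ on this cube, and $s_r(z^*)\le c_*A\ell_{p+1}/2$ for all $r\in J_p$ with $1\le p<m$. Let $\rho$ be a large integer, $T=T_m(z^*,A,\rho)$, $\rho_m=\rho$, and $\rho_p=A\ell_{p+1}$ for $p<m$.

For a class $z\notin T$, take the first $p\in[m]$ with $\delta_p(z)>\rho_p$, and let $j=\lfloor\delta_p(z)\rfloor\ge\rho$. Then $z\in T_p(z^*,A,j+1)$. By Lemma~\ref{lem:lp}(iii), some $r\in J_p$ has
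\[
s_r(z)\le s_r(z^*)-c_*\delta_p(z)\le-c_*j/2 .
\]
Apply Step 1 for each $p$ and $j$. Since $\sum_{j\ge\rho}(j+1)^k\me^{-c_*j/2}\to0$ as $\rho\to\infty$, Markov's inequality gives
\[
\lim_{\rho\to\infty}\limsup_{n\to\infty}\prob(\text{more than $\eta a_n$ copies have class outside }T)=0 .
\]

\emph{Step 3: classes in $T$.} Fix $\rho$. On $T$, final rows have slack $O(1)$ and rows of level $p$ have slack $O(\ell_p)$. Some objective row is final, so each class in $T$ carries $O(a_n/P_V)$ copies in expectation. There are $O(P_V)$ such classes, and tightness follows.

For large $R$, a point of $T\setminus D_n(R)$ has $s_r(z)<\ell_p/R$ for some $p$ and some row $r$ of level $p$. Here $g_r$ is not orthogonal to $W_p$, since otherwise $s_r(z)=s_r(z^*)+O(\rho_p)\sim c_r\ell_p$. By Lemma~\ref{lem:count}(iii), the classes with $|s_r(z)|\le\ell_p/R$ carry at most $C(1/R+o(1))a_n$ copies in expectation. Those with $s_r(z)<-\ell_p/R$ are negligible by Step 1. Finally, for large $R$, a copy with class in $D_n(R)$ has $\log d_{\bv}\in D_n(2R)$. Let $n$, then $R$, then $\rho$ tend to infinity.
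\end{proof}

\subsection{The lower bound}\label{sec:lower}

\begin{lemma}\label{lem:lower}
We have $\lim_{x\downarrow0}\limsup_n\prob(N(H)<xa_n)=0$.
\end{lemma}

\begin{proof}
We move a bounded distance from $z^*$ towards degrees $\sqrt n$. This makes all parts of $H$ plentiful and costs only a constant factor. Let $M$ be large; the constants $c,C$ in this proof do not depend on $M$. Put $w=(\frac12,\dots,\frac12)-\xi^{(1)}$, $y=z^*+Mw$ and $\rho=\lambda\sqrt k$. For a small fixed $\eta>0$, let $\cZ$ be the set of lattice points with
\[
\dist(z-y,W_{p-1})\le\eta\ell_p\quad(p\in[m]),\qquad\dist(z-y,W_m)\le\rho .
\]
Consider the points $y+\sum_pw_p$, where $w_p\in W_p\cap W_{p-1}^\perp$ has length at most $\eta\ell_p/(2m)$ and coordinates in $3\rho\mathbb Z$ in a fixed orthonormal basis. They round to distinct points of $\cZ$. Hence $|\cZ|\ge cP_V$.

If $\eta$ is small enough, then by~\eqref{eq:center} all rows of level $p$ have slack $\Theta(\ell_p)$ on $\cZ$. Final rows have $|s_r(z)-M\ip{g_r}{w}|\le C$. A final row with $o_r=0$ is tight at $\xi^{(1)}$ in the first program, so $\ip{g_r}{w}$ is the value of its left-hand side at $(\frac12,\dots,\frac12)$. This value is at least $c_0=(3-\tau)/2$. By~\eqref{eq:slack} and~\eqref{eq:single}, all $z\in\cZ$, $U\ne\emptyset$ and $i\in V$ satisfy
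\begin{equation}\label{eq:good}
P_U\me^{\phi_U(z)}\ge c\,\me^{c_0M},\qquad P_V\me^{\phi_V(z)}\ge\me^{-CM}a_n,\qquad\min(z_i,\ell_1-\gamma z_i)\ge c_0M-C .
\end{equation}
For large $M$, each class $z_i$ therefore has $\Theta(n\me^{-\gamma z_i})$ vertices. It has at least $2k$ vertices, all of degree at least $2k$.

Color every class as evenly as possible with the colors $1,\dots,k$. Let $X_z$ count the copies of class $z$ in which each $v_i$ has color $i$. The matching lower bound to~\eqref{eq:mean} gives $\E X_z\ge c\,\me^{\phi_V(z)}$. Put
\[
Y=\frac1{|\cZ|}\sum_{z\in\cZ}\frac{X_z}{\E X_z},\qquad\text{so that }\E Y=1 .
\]
By Lemma~\ref{lem:prob}, disjoint pairs of copies contribute at most $1+o(1)$ to $\E Y^2$. Two colored copies can share a vertex only in the same position. If they share exactly the positions in $U$, then their classes agree on $U$, and they realize a pattern with exponent $\phi_V(z)+\phi_V(z')-\phi_U(z)$. So~\eqref{eq:mean}, Lemma~\ref{lem:count}(ii) and~\eqref{eq:good} yield
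\[
\operatorname{Var}Y\le o(1)+\frac{C}{|\cZ|^2}\sum_{U\ne\emptyset}\sum_{z\in\cZ}\frac{P_V}{P_U}\me^{-\phi_U(z)}\le o(1)+C\me^{-c_0M}.
\]
Also $N(H)\ge Y|\cZ|\min_z\E X_z\ge c\,\me^{-CM}a_nY$. Apply Chebyshev's inequality and let $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Part (i) combines the tightness in Lemma~\ref{lem:upper} with Lemma~\ref{lem:lower}. Since $D_n(R)$ increases with $R$, Lemma~\ref{lem:upper} also gives $(N(H)-N(H,D_n(R_n)))/a_n\plim0$. With (i), this proves (ii).
\end{proof}

\section{Proof of Theorem~\ref{thm:limit}}\label{sec:limit}
We show that all moments of a truncated count converge. Critical sets may be nested, much as balanced subgraphs are at a threshold of the Erd\H{o}s--R\'enyi graph~\cite{bw}, so the usual growth condition on the moments is not available. We therefore count the critical parts as well, and identify the joint law one size at a time. This uses two lemmas from Appendix~\ref{app:analysis}.

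Call a function on a Euclidean space \emph{elementary} if it is a finite sum of terms $\mathbf 1_B(x)f(x)\me^{\ip{a}{x}}$, where $f$ is a polynomial and $B$ is defined by finitely many strict or weak affine inequalities. This class is closed under products and affine substitutions.

\begin{lemma}\label{lem:elem}
Let $F$ be elementary on $\R^N\times\R^m$. If the sequence $\int_{[0,\ell_1]^N}F(z,\ell_1,\dots,\ell_m)\dd z$ is bounded in $n$, then it converges.
\end{lemma}

\begin{lemma}\label{lem:moments}
Let $(Y_1,\dots,Y_k)$ be nonnegative random vectors, indexed by $n$, all of whose joint moments have finite limits. Suppose that for every $M$ there is $C_M$ such that
\begin{equation}\label{eq:nested}
\limsup_{n\to\infty}\E\big[Y_s^\nu\,\mathbf 1\{Y_1,\dots,Y_{s-1}<M\}\big]\le C_M^\nu\,\nu!\qquad(s\in[k],\ \nu\ge1).
\end{equation}
Then the vectors converge in distribution.
\end{lemma}

\subsection{Truncated counts}
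Fix $R$ with $1/R<c_r<R$ for all non-final $r$, and let $D=D_n(R)$, so that $z^*\in D$. For $U$ critical or $U=V$, define
\[
\chi_U(z)=\min\big\{1,\big(k+1-|U|-\dist_\infty(z,\pi_UD)\big)_+\big\},\qquad X_U=\sum_{\bv\text{ copy of }H[U]}\chi_U(\log d_{\bv}),
\]
where $\dist_\infty$ is distance in the maximum norm. These cutoffs are Lipschitz and satisfy
\begin{equation}\label{eq:chi}
N(H,D)\le X_V\le N(H),\qquad \chi_U(z)>0\ \Longrightarrow\ \chi_{U'}(\pi_{U'}z)=1\ \text{ for critical }U'\subsetneq U .
\end{equation}
Put $A_V=a_n$, and $A_U=1$ for critical $U$. Let $Y_k=X_V/a_n$, and for $s<k$ let $Y_s$ be the sum of $X_U$ over the critical sets of size $s$.

Fix $R'$ such that $D^+=D_n(R')$ contains all points within maximum-norm distance $k+\lambda+1$ of $D$. Every tuple that contributes to $X_U$ has its class in $\pi_UD^+$. We record three facts, valid uniformly for $z\in D^+$.
\begin{enumerate}[(a)]
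\item $D^+\subseteq T_m(z^*,A,\rho)$ for some fixed $A,\rho$. Indeed, the degree rows give $|z|=O(\ell_1)$, and Lemma~\ref{lem:lp}(iii) gives $c_*\dist(z-z^*,W_p)\le\max_{r\in J_p}(s_r(z^*)-s_r(z))$.
\item By~\eqref{eq:slack}, $P_U\me^{\phi_U(z)}=\Theta(A_U)$ if $U$ is critical or $U=V$. For nonempty $U$ that is not critical, $P_U\me^{\phi_U(z)}\to\infty$.
\item By~\eqref{eq:single}, each $i\in V$ has one of three types. It is \emph{low} if its degree row is final, and then $z_i=O(1)$. If it is a hub, then $z_i=\ell_1/\gamma+O(1)$. Otherwise it is \emph{intermediate}, and both $z_i$ and $\ell_1/\gamma-z_i$ tend to infinity.
\end{enumerate}

\subsection{Joint moments}
Let each of $U_1,\dots,U_\nu$ be critical or equal to $V$. A \emph{diagram} $\Delta$ consists of injections $\iota_j:U_j\to K$ whose images cover a set $K$, up to renaming the points of $K$. It records how $\nu$ copies overlap. Thus $\prod_j(X_{U_j}/A_{U_j})=\sum_\Delta X_\Delta$, where $X_\Delta$ collects the terms with diagram $\Delta$. If two copies give opposite signs to a pair, then $X_\Delta=0$, and we discard $\Delta$. Otherwise $\Delta$ defines a pattern on $K$. Call $\Delta$ \emph{regular} if $\iota_j^{-1}(\iota_{j'}(U_{j'}))$ is empty or critical for all $j\ne j'$. Define
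\[
S_\Delta=\prod_jA_{U_j}^{-1}\sum_z\me^{\phi_\Delta(z)},
\]
summing over the lattice points $z\in\R^K$ with $z\circ\iota_j\in\pi_{U_j}D^+$ for all $j$.

\begin{lemma}[Bounds for diagrams]\label{lem:diagram}
There is $C$, independent of $\nu$ and $\Delta$, such that $S_\Delta$ and $\E X_\Delta$ are at most $C^\nu$ for large $n$. Both tend to zero if $\Delta$ is not regular.
\end{lemma}

\begin{proof}
By~\eqref{eq:mean} it suffices to bound $S_\Delta$. Let $U_j'$ be the set of $i\in U_j$ for which $\iota_j(i)$ lies in an earlier image. Then
\[
\phi_\Delta(z)\le\sum_j(\phi_{U_j}-\phi_{U_j'})(z\circ\iota_j),
\]
since the right-hand side counts each point once and each signed pair at most once, and pair terms are nonpositive. By (b), the exponential of the $j$th term is at most $CA_{U_j}P_{U_j'}/P_{U_j}$. It is of smaller order if $U_j'$ is neither empty nor critical. By (a) and Lemma~\ref{lem:count}(ii), there are at most $CP_{U_j}/P_{U_j'}$ choices for the new coordinates of copy $j$, given the earlier ones. Multiplying gives $S_\Delta\le C^\nu$. If $j,j'$ violate regularity, put copy $j'$ first and copy $j$ second. The second factor is then $o(1)$.
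\end{proof}

\begin{lemma}[Convergence for diagrams]\label{lem:conv}
For every diagram $\Delta$, the sequence $\E X_\Delta$ converges.
\end{lemma}

\begin{proof}
If two copies give different types to a point of $K$, then $X_\Delta=0$ for large $n$ by (c). So assume that each point has one type. Low points are mapped to vertices of bounded degree, and hubs to the $O(1)$ vertices of largest degree. Split $X_\Delta$ into finitely many parts by fixing a degree $j_x$ for each low point and distinct ranks $i_x$ for the hubs. It suffices to treat one part.

Set $z_x=\log j_x$ for low points and $z_x=\ell_1/\gamma+\log\theta_{i_x}$ for hubs. Let $K_{\rm low}$ and $K_{\rm int}$ be the sets of low and intermediate points, and define
\[
I_n=n^{|K_{\rm low}|}\int_{[0,\ell_1]^{K_{\rm int}}}\prod_j\frac{\chi_{U_j}(z\circ\iota_j)}{A_{U_j}}\prod_{\{x,y\}\text{ signed}}\!\!\psi\big(h_{xy}(z_x+z_y-\ell_1-\log\mu)\big)\prod_{x\in K_{\rm int}}C_0\gamma n\me^{-\gamma z_x}\dd z_x .
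\]
Then $I_n=O(S_\Delta)=O(1)$. Cut the range of each intermediate coordinate into intervals of a small fixed length $\eta$. By (c) and Assumption~\ref{ass:conv}(ii), the number of vertices with $\log d_v$ in such an interval is $1+o(1)$ times the integral of $C_0\gamma n\me^{-\gamma z}$ over it, uniformly. These numbers tend to infinity, so requiring distinct vertices costs a factor $1-o(1)$. The low points can be placed in $n^{|K_{\rm low}|}(\prod_xf_{j_x}+o(1))$ ways. The factor $\omega$ of Lemma~\ref{lem:prob} tends to a constant $\omega_0$ that depends only on $\Delta$ and the $j_x$. Since $\chi_U$ and $\log\psi$ are Lipschitz, the mean of our part is
\[
\omega_0\Big(\prod_{x\in K_{\rm low}}f_{j_x}\Big)I_n+(O(\eta)+o(1))S_\Delta .
\]
As $\eta$ is arbitrary, it remains to show that $I_n$ converges.

Regard $\ell_1,\dots,\ell_m$ as free variables, with $n=\me^{\ell_1}$ and $a_n=\exp\sum_p\kappa_p\ell_p$. The set of $(z,\ell_1,\dots,\ell_m,u)$ with $\dist_\infty(z,\pi_UD)\le u$ is a projection of a polyhedron, hence a polyhedron. So this distance is finite on a polyhedron, where it is a maximum of finitely many affine functions. It follows that $\chi_U$ is elementary.

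Next, $\psi(x)/\me^{\min(0,x)}$ is continuous, at least $\frac12$, and tends to $1$ as $|x|\to\infty$. Up to a factor $1\pm\eta$ it can be replaced by a step function with finitely many steps. The integrand then becomes elementary, so the modified integral converges by Lemma~\ref{lem:elem}. Hence $\limsup I_n-\liminf I_n=O(\eta)$ for every small $\eta$.
\end{proof}

\begin{lemma}\label{lem:nested}
The variables $Y_1,\dots,Y_k$ satisfy~\eqref{eq:nested}.
\end{lemma}

\begin{proof}
Expand $Y_s^\nu$ into diagrams. By Lemma~\ref{lem:diagram} we may restrict to regular ones. Call a point \emph{shared} if it lies in two unequal images. These images both have size $s$, so their intersection corresponds to a critical set of size less than $s$. By~\eqref{eq:chi}, in any realization of positive weight this intersection is counted with weight one in one of $Y_1,\dots,Y_{s-1}$. On the event $\{Y_1,\dots,Y_{s-1}<M\}$, therefore, only diagrams with at most $M'=\lceil k^2M\rceil$ shared points contribute.

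Such a diagram is determined by the sets $U_j$, the partition of $[\nu]$ into groups with equal images, and a label for each element of each $U_j$. The label names one of the at most $M'$ shared points, or one of the at most $k$ unshared points of the group. So there are at most $\nu!\,(2^k(M'+k)^k)^\nu$ such diagrams. Each has mean at most $C^\nu$.
\end{proof}

\subsection{The limit and its fluctuations}
\begin{proof}[Proof of Theorem~\ref{thm:limit}]
By Lemmas~\ref{lem:moments}--\ref{lem:nested}, $Y_k$ converges in distribution, and with all moments, to a variable $Z^{(R)}$. For bounded Lipschitz $f$, Lemma~\ref{lem:upper} and~\eqref{eq:chi} give
\[
\lim_{R\to\infty}\limsup_{n\to\infty}\big|\E f(N(H)/a_n)-\E f(Z^{(R)})\big|=0 .
\]
Thus $\E f(N(H)/a_n)$ converges. By tightness, $N(H)/a_n$ has a limit $Z_H$ in distribution, which is also the limit of $Z^{(R)}$ as $R\to\infty$. Lemma~\ref{lem:lower} gives $Z_H>0$ almost surely.

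Let $S$ be the set of hubs. They have $\xi^{(1)}_i=1/\gamma>\frac12$. Since $\Phi_{\{i,j\}}(\xi^{(1)})\ge0$, any two hubs are adjacent in $H$. Hence $\phi_S=O(1)$ on $D^+$.

Suppose that every critical set lies in $S$. Two copies of $H$ with a regular diagram then share only vertices of degree $\Theta(n^{1/\gamma})$. Each shared pair is an edge in both copies and has $p_{uv}\to1$. By Lemma~\ref{lem:prob}, the joint probability of the two copies is $1+o(1)$ times the product of their probabilities. So $\E Y_k^2\le(1+o(1))(\E Y_k)^2+o(1)$. Each $Z^{(R)}$ is therefore constant, and so is $Z_H$.

Now let $U$ be critical and not contained in $S$. Hub coordinates vanish on $W_m$, so $P_{U\cup S}=P_U$. Also $\phi_{U\cup S}\le\phi_U+O(1)$ on $D^+$. By (b), $U\cup S$ is critical, and we may assume $S\subsetneq U$. Take the set $\cZ$ of Section~\ref{sec:lower} for one large $M$, and take $R$ so large that $\cZ+[0,\lambda]^V\subseteq D$. As $|\pi_S\cZ|=O(1)$, some $\cZ'\subseteq\cZ$ of size at least $cP_V$ has constant coordinates in $S$. By Lemma~\ref{lem:count}(i) and the Cauchy--Schwarz inequality, at least $cP_V^2/P_U$ pairs $z,z'\in\cZ'$ agree on $U$. Summing over these pairs and using (b),
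\begin{equation}\label{eq:pairs}
\sum\me^{\phi_V(z)+\phi_V(z')-\phi_U(z)}\ge ca_n^2 .
\end{equation}
For a perfect matching of $[2\nu]$, let $\Delta$ be the diagram of $2\nu$ copies of $H$ that glues all copies along $S$ and matched copies along $U$. Different matchings give different diagrams, since $U\ne S$. The function $\phi_\Delta$ is a sum of $\nu$ exponents as in~\eqref{eq:pairs}, minus $(\nu-1)\phi_S$. The hub classes have at least $2k$ vertices, whose degrees tend to infinity. The other classes have sizes tending to infinity and degrees at least $2k$. So the matching lower bound to~\eqref{eq:mean} applies, and gives $\liminf_n\E X_\Delta\ge c^\nu$. Consequently
\[
\E[(Z^{(R)})^{2\nu}]\ge c^\nu(2\nu-1)!!\qquad\text{for all }\nu,
\]
so $Z^{(R)}$ is unbounded. By~\eqref{eq:chi}, $Z_H$ stochastically dominates $Z^{(R)}$.
\end{proof}

\section{Proofs of Corollary~\ref{cor:simple} and Theorem~\ref{thm:examples}}\label{sec:examples}

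\begin{proof}[Proof of Corollary~\ref{cor:simple}]
In (i), $W_1=\{0\}$ and $m=1$. By Lemma~\ref{lem:lp}(iii), $D_n(R)$ lies within distance $R/c_*$ of $\ell_1\alpha$. Apply Theorem~\ref{thm:order}(ii) with $R_n=c_*\log(1/\varepsilon_n)$.

In (ii), $J_1$ has no subset row, so no set is critical. By (i) we may assume $\dim Q_1>0$. In the second program $b_{r,2}=o_r\dim Q_1$. A feasible $(\xi,\kappa)$ with $\kappa\ge\dim Q_1$ has $\ip{g_r}{\xi}\ge0$ for all $r\in J_1$, so $\xi\in W_1$ by Lemma~\ref{lem:lp}(iii). Hence $\kappa_2=\dim Q_1$, $Q_2=W_1$, $J_2=J_1$ and $m=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
We bound $\Phi_V$ from above by dropping pair terms and using three inequalities. A leaf $u$ attached to $i$ contributes, together with its edge, at most
\begin{equation}\label{eq:leaf}
\alpha_i-(\gamma-1)\alpha_u .
\end{equation}
We have $\min(0,x)\le\gamma x/2$, with equality only at $0$. So a vertex $u$ joined to $i$ and $j$ contributes, together with these two edges, at most
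\begin{equation}\label{eq:two}
1-\gamma+\gamma(\alpha_i+\alpha_j)/2,\qquad\text{with equality exactly when }\alpha_i=\alpha_j=1-\alpha_u .
\end{equation}
Finally, for a non-edge $ij$ and feasible $\alpha$,
\begin{equation}\label{eq:nonedge}
0\le\Phi_{\{i,j\}}(\alpha)\le3-\tau(\alpha_i+\alpha_j).
\end{equation}

\emph{Part (i).} Let $1,2$ be the two vertices of largest degree in $H$, and $\sigma=\alpha_1+\alpha_2$. For the path, $\Phi_V\le2-(\gamma-1)\sigma+\min(0,\sigma-1)\le4-\tau$. Equality holds exactly when $\sigma=1$ and the leaves have exponent $0$. For the diamond, $\Phi_V\le6-2\tau+\min(0,\sigma-1)$. The value $6-2\tau$ is attained exactly when $\alpha_1=\alpha_2=1-\alpha_3=1-\alpha_4\ge\frac12$. In both cases all $\Phi_U$ are positive at the solution with $\alpha_1=\frac12$. So $\dim Q_1=1$, and Corollary~\ref{cor:simple}(ii) applies.

\emph{Part (ii).} Let $\{1,2\}$ be the small side and $\sigma=\alpha_1+\alpha_2$. Then
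\[
\Phi_V\le3-\tau\sigma+t(1-\gamma+\gamma\sigma/2).
\]
This increases strictly with $\sigma$, because $t\gamma/2\ge2\gamma>\tau$. Over the cube, the unique maximizer thus has $\sigma=2/\gamma$. In~\eqref{eq:first}, however, \eqref{eq:nonedge} forces $\sigma\le3/\tau$. The resulting bound is attained only at $\alpha_1=\alpha_2=3/(2\tau)$, with all other exponents equal to $1-3/(2\tau)$. At this point all vertex terms are positive, and only the pair $\{1,2\}$ has a nonzero term. So the point is feasible, $m=1$, $\kappa_1=t(3-\tau)(2\tau-1)/(2\tau)$, and $\{1,2\}$ is the only critical set.

In a regular diagram of copies of $H$, the copies form disjoint groups. Within a group they share exactly the images of $1$ and $2$, in either order. Write the degrees as $xn^{3/(2\tau)}$, $yn^{3/(2\tau)}$ and $u_in^{1-3/(2\tau)}$. In these variables $\chi_V$ does not depend on $n$ for large $n$. It has compact support in $(0,\infty)^{t+2}$ and increases to $1$ as $R\to\infty$. Put
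\begin{gather*}
\Lambda(\mathrm dx,\mathrm dy)=(C_0\gamma)^2\mu\,(xy)^{-\tau-1}\dd x\dd y,\\
w_R(x,y)=\int\chi_V\prod_{i=1}^t\frac{xu_i}{\mu+xu_i}\,\frac{yu_i}{\mu+yu_i}\,C_0\gamma u_i^{-\tau}\dd u_i .
\end{gather*}
The integrals $I_n$ of Lemma~\ref{lem:conv} factor over the groups. Summed over the orders, a group of size $j$ contributes $\frac12\int(w_R(x,y)+w_R(y,x))^j\dd\Lambda$ in the limit. These numbers are therefore the cumulants of $Z^{(R)}$. They are those of a compound Poisson law with bounded jumps, which is determined by its moments. With $w=\lim_Rw_R$, monotone convergence gives
\[
-\log\E\,\me^{-sZ_H}=\frac12\int(1-\me^{-2sw})\dd\Lambda\qquad(s>0).
\]
Scaling $(x,y)$ by $a$ multiplies $w$ by $a^{t\gamma}$ and $\Lambda$ by $a^{-2\tau}$. So the right-hand side equals $cs^{2\tau/(t\gamma)}$, where $0<c<\infty$ because $0<Z_H<\infty$.

\emph{Part (iii).} Let the path be $123$ and $\sigma=\alpha_1+\alpha_3$. Then
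\[
\Phi_V\le4+(3-\tau)\sigma+(3-\gamma)\alpha_2-(\gamma-1)\sum_{u\text{ leaf}}\alpha_u\le9/\tau+3/\gamma .
\]
Equality is possible only on the line where $\sigma=3/\tau$, $\alpha_2=1/\gamma$ and the leaves have exponent $0$. The point of this line with $\alpha_1=\alpha_3$ is feasible and attains the bound. Its tight rows are one objective row, the degree rows of the leaves, and one subset row for each of $\{2\}$, $\{1,3\}$ and $\{1,2,3\}$. These rows are tight along the whole line. So they form $J_1$, and $W_1$ is the direction of the line. The second program maximizes
\[
1+(3-\tau)(\xi_1+\xi_3)+(3-\gamma)\xi_2-(\gamma-1)\sum_{u\text{ leaf}}\xi_u
\]
subject to $\xi_2\le0$, $\tau(\xi_1+\xi_3)\le1$, $\tau(\xi_1+\xi_3)+\gamma\xi_2\le1$ and $\xi_u\ge0$ for leaves. Its value is $3/\tau$, and all rows are tight at every optimum. So $m=2$.

\emph{Part (iv).} Here $\gamma=3/2$. For a vector in $\R^V$, let $\sigma$ be the sum of its coordinates $1$ and $3$, and $\sigma'$ the sum of its coordinates $2$ and $4$. By~\eqref{eq:leaf}--\eqref{eq:nonedge},
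\[
\Phi_V\le4+\tfrac12(\sigma+\sigma')-\tfrac12\sum_{u\text{ leaf}}\alpha_u\le\tfrac{26}5 .
\]
Equality is possible only on the line where $\alpha_1=\alpha_2=x$, $\alpha_3=\alpha_4=\frac65-x$, the four added vertices have exponent $1-x$, and the leaves have exponent $0$. The point $x=5/8$ is feasible and attains the bound. Its tight rows are:
\begin{itemize}
\item the degree rows of the leaves;
\item one subset row for each of $\{1,3\}$, $\{2,4\}$ and $[4]$;
\item the objective rows whose $\Gamma$ consists of $13$, $24$, the leaf edges, and any subset of the eight edges at the added vertices.
\end{itemize}
All of these are tight along the line. So they form $J_1$, and $W_1$ is the direction of the line. The function $q_1$ equals $1$ on $V$ and on the three sets above.

In the second program the subset rows read $\sigma\le\frac25$, $\sigma'\le\frac25$ and $\sigma+\sigma'\le\frac25$. As in~\eqref{eq:leaf} and~\eqref{eq:two}, the other rows give $\kappa\le1+\frac12(\sigma+\sigma')$. Equality is possible exactly on the subspace $E$ where the leaf coordinates vanish and $\xi_1=\xi_2=-\xi_u$ for the four added vertices $u$. Hence $\kappa_2=\frac65$ and
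\[
Q_2=\{\xi\in E:\ \sigma+\sigma'=\tfrac25,\ 0\le\sigma\le\tfrac25\}.
\]
Exactly the rows of $\{1,3\}$ and $\{2,4\}$ drop out. The space $W_2=\{\xi\in E:\sigma+\sigma'=0\}$ has dimension two, and $q_2([4])=q_2(V)=1$. So the third program is the second without these two rows. Again its value is $\frac65$, and now all rows are tight at every optimum. Thus $m=3$.
\end{proof}

\section{Proof of Theorem~\ref{thm:test}}\label{sec:test}
\begin{proof}
Put $\beta=2/(\tau+1)\in(\frac12,\frac1\gamma)$, so that $2\beta-1=3-2\tau\beta=(3-\tau)/(\tau+1)$. Let $S$ be the set of vertices of degree at least $n^\beta$. Finding $S$ and counting the edges inside it takes linear time.

In $G$, the set $S$ is deterministic and has size $o(n)$. At least $cn^{2-2\gamma\beta}$ pairs in $S$ have both degrees below $\me^\lambda n^\beta$. By Lemma~\ref{lem:switch}, given the status of all other pairs in $S$, each of these is a non-edge with probability at least $cn^{1-2\beta}$. Exposing them one at a time shows that $S$ is a clique with probability at most $\exp(-cn^{3-2\tau\beta})$.

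In $G'$, vertex $v$ has expected degree at most $d_v$. By the Chernoff bound, $S$ contains a vertex with $d_v<n^\beta/2$ with probability at most $n\exp(-cn^\beta)$. The probability that some two vertices with $d_u,d_v\ge n^\beta/2$ are non-adjacent is at most $n^2\exp(-cn^{2\beta-1})$. Since $\beta>2\beta-1$, the claim follows.
\end{proof}

\appendix
\section{Proofs of Lemmas~\ref{lem:lp} and~\ref{lem:count}}\label{app:geometry}

\begin{proof}[Proof of Lemma~\ref{lem:lp}]
The feasible set of~\eqref{eq:first} is a closed subset of $[0,1/\gamma]^V$ that contains $(\frac12,\dots,\frac12)$. So $\kappa_1$ exists and is at least $k(3-\tau)/2>0$. In particular, no subset row of $V$ lies in $J_1$, and $V$ is not critical.

Suppose that the $p$th maximum exists. Each row in $J_{p-1}\setminus J_p$ is strict at some point of the convex set $Q_p$. Averaging such points gives $\xi^{(p)}$; if there is no such row, take any point of $Q_p$. If $J_p$ had no objective row, then $\kappa$ could be increased at $\xi^{(p)}$. This proves (ii).

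Clearly $Q_p\subseteq\xi^{(p)}+W_p$. If $\ip{g_r}{w}\ge0$ for all $r\in J_p$, then $\xi^{(p)}+\eta w\in Q_p$ for small $\eta>0$, and hence $w\in W_p$. The first conclusion, applied to $w\in W_p$, completes (i). The second shows that $\min_{r\in J_p}\ip{g_r}{w}$ is negative on the unit sphere of $W_p^\perp$. Compactness and homogeneity give (iii).

In program $p+1$, the point $(\xi,\kappa)=(0,0)$ is feasible, because $W_{p-1}\subseteq W_p$ gives $q_p\ge0$. A feasible point with $\kappa\ge0$ has $\ip{g_r}{\xi}\ge-k$ for all $r\in J_p$. By (iii), $\dist(\xi,W_p)\le k/c_*$, and by (ii) this bounds $\kappa$. A feasible and bounded linear program attains its maximum, which completes the induction.

Finally, objective rows have $g_r\ne0$, since $\gamma$ is not an integer. So $m-1\le\dim W_{m-1}\le k-1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Let $\{0\}=E_0\subseteq\dots\subseteq E_p$ be subspaces of $\R^U$, and let $\rho_0,\dots,\rho_p\ge1$. Choose an orthonormal basis adapted to this chain. The set of $x$ with $\dist(x-x_0,E_j)\le\rho_j$ for all $j$ lies in a box with sides $2\rho_{j-1}$ in the directions of $E_j\cap E_{j-1}^\perp$, and sides $2\rho_p$ in those of $E_p^\perp$. The lattice cells at its lattice points lie in this box enlarged by a constant. Comparing volumes, the number of lattice points is at most
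\begin{equation}\label{eq:box}
C\rho_p^k\prod_{j=1}^p\rho_{j-1}^{\dim E_j-\dim E_{j-1}} .
\end{equation}
Projections do not increase distances, so (i) follows with $E_j=\pi_UW_j$.

For (ii), let $\mathcal K$ be the kernel of $\pi_{U'}$ in $\R^U$, and put $E_j=\mathcal K\cap\pi_UW_j$. Then $\dim E_j=\dim\pi_UW_j-\dim\pi_{U'}W_j$. On $\mathcal K$, the seminorms $\dist(\cdot,\pi_UW_j)$ and $\dist(\cdot,E_j)$ have the same null space, so they are comparable. If $x,x_0\in\pi_UT$ agree on $U'$, then $x-x_0\in\mathcal K$. Hence $\dist(x-x_0,E_{j-1})\le CA\ell_j$ for $j\in[m]$, and $\dist(x-x_0,E_m)\le C\rho$. Now apply~\eqref{eq:box}.

For (iii), take $E_j=W_j$. Since $g_r$ is orthogonal to $W_{p-1}$ but not to $W_p$, some axis of the box in $W_p\cap W_{p-1}^\perp$ is not orthogonal to $g_r$. Every line parallel to this axis meets the slab $|s_r|\le\eta\ell_p+C$ in length $O(\eta\ell_p+1)$. In the volume bound, this length replaces one side of length $2A\ell_p$.
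\end{proof}

\section{Proofs of Lemmas~\ref{lem:elem} and~\ref{lem:moments}}\label{app:analysis}

\begin{proof}[Proof of Lemma~\ref{lem:elem}]
Treat $\ell_1,\dots,\ell_m$ as free variables, and integrate one term over one coordinate $z_i\in[0,\ell_1]$. The domain is an interval, whose ends are the maximum and the minimum of finitely many affine functions of the other variables. Partition the space of those variables, by affine inequalities, according to which functions give the ends and whether the interval is empty. A polynomial times the exponential of a linear function has an antiderivative in $z_i$ of the same form. So the integral is elementary. By induction, the full integral is an elementary function of $(\ell_1,\dots,\ell_m)$.

Now let the $\ell_p$ be the iterated logarithms of $n$. Every affine function of them has eventually constant sign, so every indicator is eventually constant. As $\me^{\ell_p}=\ell_{p-1}$, the integral is eventually a fixed linear combination of monomials $\prod_{p=0}^m\ell_p^{x_p}$ with real exponents. The ratio of two different monomials tends to $0$ or to $\infty$. If the combination is bounded and not zero, its dominant monomial is therefore constant or tends to zero. In either case the sequence converges.
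\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:moments}]
The sequence is tight. Let $Y$ and $Y'$ be two subsequential limits. They have the same finite joint moments, and by lower semicontinuity both satisfy the bound in~\eqref{eq:nested}. We prove by induction on $s$ that
\begin{equation}\label{eq:induct}
\E\Big[f(Y)\prod_{j\le s}\mathbf 1\{Y_j\in B_j\}\Big]=\E\Big[f(Y')\prod_{j\le s}\mathbf 1\{Y'_j\in B_j\}\Big]
\end{equation}
for all monomials $f$ and all bounded Borel sets $B_j$. For $s=0$ this is the equality of moments.

For $s\ge1$, fix $f$ and $B_1,\dots,B_{s-1}\subseteq[0,M)$, and view the two sides as finite measures in $B_s$. By the induction hypothesis, applied to $f(y)y_s^\nu$, these measures have the same moments. By the Cauchy--Schwarz inequality, the $\nu$th moment is at most
\[
\big(\E f(Y)^2\big)^{1/2}\big(C_M^{2\nu}(2\nu)!\big)^{1/2}\le\big(\E f(Y)^2\big)^{1/2}(2C_M)^\nu\,\nu! .
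\]
Both measures thus have a finite exponential moment, and so they coincide. The case $s=k$, $f=1$ of~\eqref{eq:induct} shows that $Y$ and $Y'$ have the same law.
\end{proof}

\end{document}
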